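\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\g}{\mathsf g}
\newcommand{\f}{\mathsf f}
\newcommand{\F}{\mathsf F}
\newcommand{\E}{\mathcal E_N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{A short proof of the mean field limit for Coulomb-type flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Serfaty's mean-field theorem for first order systems
with Coulomb, logarithmic or super-Coulomb Riesz interaction. It covers every
dimension, gradient, conservative and mixed flows, and the additional regular
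force of the original statement. The interaction is split with the heat kernel
at the typical interparticle distance. The short-range part is estimated
pointwise, and the long-range part by an integration by parts and Friedrichs'
mollifier commutator. No extension to higher dimension, point-dependent
truncation or singular integral estimate is needed, and the error term in the
key functional inequality has the optimal order.
\end{abstract}
\maketitle

\section{Introduction}

A large system of weakly coupled particles should be described by a transport
equation for its density. For Lipschitz forces this follows from the stability
of ordinary differential equations. For Coulomb forces in arbitrary dimension,
and for more singular Riesz forces, it is a theorem of Serfaty \cite{Ser}. The
difficulty of that theorem lies in one functional inequality, which has since
been reproved and extended several times. The purpose of this paper is to
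prove the inequality, and the theorem, by an elementary argument.

Section \ref{s:back} presents the equations and the existing proofs. The
theorem is stated in Section \ref{s:result}, its hypotheses are discussed in
Section \ref{s:assum}, and Section \ref{s:method} explains the argument.

\subsection{Problem and background}\label{s:back}
The interaction in $\R^d$, $d\ge1$, is one of
\begin{equation}\label{g}
\g(x)=|x|^{-s}\quad(d-2\le s<d,\ s>0),\qquad\quad
\g(x)=-\log|x|\quad(d=1,2).
\end{equation}
The value $s=0$ always refers to the logarithm. We put
\[
a=\frac{d-s}2\in(0,1],
\]
so that $a=1$ is the Coulomb case. The particles obey
\begin{equation}\label{ode}
\dot x_i=-\frac1N\sum_{j\ne i}\M\,(\nabla\g+\F)(x_i-x_j),\qquad i=1,\dots,N,
\end{equation}
where $\F:\R^d\to\R^d$ is an additional force and $\M$ is a constant matrix
such that
\begin{equation}\label{M}
\M\xi\cdot\xi\ge\kappa|\xi|^2\quad\text{for all }\xi,\qquad
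\text{with either }\ \kappa>0,\ \text{ or }\ \kappa=0\text{ and }\F=0 .
\end{equation}
This includes the gradient flow ($\M=I$), the conservative flows ($\M$
antisymmetric, $\F=0$) and the mixed flows of \cite{Ser}.\footnote{Each pair
is counted once in the energy whose gradient drives the flow. This is the
normalization that matches the limiting equations of \cite{Ser}.}
The empirical measure $\mu_N^t=\frac1N\sum_i\delta_{x_i^t}$ is to be compared
with a solution of
\begin{equation}\label{pde}
\partial_t\mu+\Div(\mu v)=0,\qquad v=-\M\,(\nabla\g+\F)*\mu .
\end{equation}

Before \cite{Ser}, convergence was known, among other cases, for planar point
vortices \cite{Sch}, for sub-Coulomb interactions \cite{Hau}, and for gradient
flows with $d\le2$, $s<1$. The last result is due to Duerinckx \cite{Due},
who used a modulated energy. The main approaches to the functional inequality
behind this method are the following; see \cite{Ros} for a survey.
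\begin{itemize}
\item The proof in \cite{Ser}, which has a two-dimensional precursor in
\cite{LS}, uses the stress-energy tensor of the Caffarelli--Silvestre
extension. Each charge is spread over a sphere whose radius depends on the
distance to its nearest neighbor. In the same framework, Rosenzweig and
Serfaty \cite{RS} obtained the optimal error term.
\item Bresch, Jabin and Wang \cite{BJW} gave a Fourier approach on the torus.
Nguyen, Rosenzweig and Serfaty \cite{NRS} proved a commutator estimate for
regular charges and transferred it to point charges by smearing. Both allow
more general kernels, with a larger error.
\item Hess-Childs, Rosenzweig and Serfaty \cite{HRS} avoid smearing. They
write $\g$ as an average of rescaled Bessel kernels, remove the small scales,
and apply Kato--Ponce estimates. This gives the optimal error for all
$0\le s<d$. When $d\ge2$, however, their bound involves a derivative of the
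velocity of order greater than one, which the hypotheses of \cite{Ser} do not
provide.
\item Jiang, Qiao, Wu and Zhang \cite{JQWZ} treat the Yukawa kernel through
its stress-energy tensor. For $d\ge3$, Lee and Rose \cite{LR} dispense with
the extension by writing $\g$ as a superposition of Yukawa kernels. Both
proofs truncate the charges at nearest-neighbor radii and estimate the
resulting local errors.
\end{itemize}

\subsection{Main result}\label{s:result}
Let $X_N=(x_1,\dots,x_N)$ consist of distinct points and let $\mu$ be a
bounded probability density. If $s=0$ we require
$\int\log(1+|x|)\,d\mu<\infty$. We call such a pair \emph{admissible}. Its
modulated energy is
\[
F_N(X_N,\mu)=N^2\iint_{x\ne y}\g(x-y)\,d\nu(x)\,d\nu(y),\qquad
\nu=\mu_N-\mu,\quad \mu_N=\frac1N\sum_{i=1}^N\delta_{x_i}.
\]
Below, the norm of $C^{0,\alpha}$ includes the supremum norm, and
$\|\phi\|_{\dot H^a}=\||\xi|^a\hat\phi\|_{L^2}$.

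\begin{theo}\label{th}
Assume \eqref{g} and \eqref{M}. Let $\F\in\dot H^a\cap C^{0,\alpha}$ with
$0<\alpha\le1$, and $\nabla\F\in L^q$ with $1\le q\le\infty$. Let
$(\mu^t)_{t\in[0,T]}$ be a weakly continuous family of probability densities
solving \eqref{pde} in the sense of distributions, with
\begin{equation}\label{hyp}
\Lambda:=\sup_{t\le T}\|\mu^t\|_{L^\infty}<\infty,\qquad
\sup_{t\le T}\|\nabla^2\g*\mu^t\|_{L^\infty}<\infty .
\end{equation}
Let $X_N^t$ solve \eqref{ode} on $[0,T]$, with $(X_N^0,\mu^0)$ admissible.
Then for all $t\in[0,T]$,
\begin{equation}\label{main}
F_N(X_N^t,\mu^t)\le\big(F_N(X_N^0,\mu^0)+C_1R_N\big)e^{C_2t},
\end{equation}
where
\[
R_N=N^{1+\frac sd}+N\log N\,\one_{s=0}+N^{2-\frac{2\alpha}d}\,\one_{\F\ne0},
\]
and $C_1,C_2$ depend only on $d,s,\alpha,q,\M$, the above norms of $\F$, and
the two bounds in \eqref{hyp}. If $N^{-2}F_N(X_N^0,\mu^0)\to0$, then
$N^{-2}F_N(X_N^t,\mu^t)\to0$ and $\mu_N^t\rightharpoonup\mu^t$ for every
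$t\in[0,T]$.
\end{theo}

Since $R_N\le3N^\beta$ with
$\beta=\max(\frac32,1+\frac sd,2-\frac{2\alpha}d)<2$, this contains
\cite[Theorem 1]{Ser}.

\subsection{Comments on the assumptions}\label{s:assum}
For $s\ge d-1$, the statement in \cite{Ser} also asks that $\mu^t$ be H\"older
continuous. We do not use this. That a bounded density suffices for the
functional inequality, and the improved form of $R_N$ when $\F=0$, are known
from \cite{RS}. What we claim as new is the proof.

The logarithmic moment is implicit in \cite{Ser}: without it the integral
defining $F_N$ does not converge. Weak continuity in time only selects a
representative of the solution, and for that representative bounds valid for
almost every $t$ hold for every $t$. A solution of \eqref{ode} means a $C^1$
solution whose points are distinct. Finally, derivatives of $\g$ inside
convolutions are distributional. In particular $\nabla\g$ is a compactly
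supported distribution plus a bounded function, so $\nabla\g*\mu$ is defined
for every probability measure $\mu$.

\subsection{The method}\label{s:method}
When the points and the density are moved by a common vector field $\psi$, the
derivative of $N^{-2}F_N$ is
\[
I_\psi(X_N,\mu)=\iint_{x\ne y}(\psi(x)-\psi(y))\cdot\nabla\g(x-y)\,
d\nu(x)\,d\nu(y).
\]
Given $\Lambda\ge\|\mu\|_{L^\infty}$, we work with the shifted energy
\begin{equation}\label{E}
\E(X_N,\mu)=\frac{F_N(X_N,\mu)}{N^2}+C_0(1+\Lambda)N^{\frac sd-1}
+\frac{\log N}{dN}\,\one_{s=0}.
\end{equation}
The constant $C_0=C_0(d,s)$ is fixed in Lemma \ref{l:split}, which shows that
$\E>0$. The functional inequality, with the error term of \cite{RS}, reads as
follows.

\begin{prop}\label{p:comm}
There is $C=C(d,s)$ such that, for every admissible pair and every Lipschitz
map $\psi:\R^d\to\R^d$,
\[
|I_\psi(X_N,\mu)|\le C\|\nabla\psi\|_{L^\infty}\,\E(X_N,\mu).
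\]
\end{prop}

Let $p_r$ be the heat kernel. Up to constants,
$\g=\int_0^\infty r^{a-1}p_r\,dr$, and we cut this integral at
$\tau=N^{-2/d}$. The part $r<\tau$ is a positive function of small integral,
and the part $r>\tau$ is smooth and positive definite on neutral measures.
Hence $\E$ controls both parts separately, and the contribution of $r<\tau$ to
$I_\psi$ can be bounded in absolute value. This splitting goes back to Ewald
\cite{Ew}. Its use for $F_N$ is the Gaussian case of the truncation argument
of \cite{HRS}, the work closest to ours. The heat kernel also serves to
regularize charges in \cite{GZ} and, for a different metric, in \cite{NS}.

It is pointed out in \cite{HRS} that a single Gaussian satisfies no commutator
estimate, which is why Bessel kernels are used there. Our observation is that
the whole range $r>\tau$ can be treated at once. Since $a\le1$, the weight
$r^{a-1}$ is a positive combination of exponentials $e^{-\lambda r}$, and by
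the semigroup property
\[
\int_\tau^\infty e^{-\lambda r}p_r\,dr
=e^{-\lambda\tau}\,p_{\tau/2}*Y_\lambda*p_{\tau/2},
\]
where $Y_\lambda$ is the kernel of $(\lambda-\Delta)^{-1}$. For $Y_\lambda$
and a smooth charge, the estimate is one integration by parts; this is the
stress-energy identity of \cite{Ser}, in the screened form used in
\cite{JQWZ,LR}, and the superposition in $\lambda$ is that of \cite{LR}. It
remains to move $\psi$ across the convolution by $p_{\tau/2}$. The error is
Friedrichs' commutator \cite{Fr}. It gains a factor $\sqrt\tau$, which is
exactly enough to bound it by the short-range energy, with no cancellation
needed. This one estimate replaces the analysis of truncated charges in the
earlier proofs.

In Section \ref{s:main} we deduce Theorem \ref{th} from Propositions
\ref{p:comm} and \ref{p:coer}, following the Gronwall scheme of
\cite{Due,Ser}. Section \ref{s:heat} contains the splitting of the energy and
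Proposition \ref{p:coer}, and Section \ref{s:comm} the proof of Proposition
\ref{p:comm}. Apart from basic analysis, we quote only the method of
characteristics for the linear continuity equation.

\section{Main proof}\label{s:main}

We first check that $v$ has a flow. Let $\rho_\varepsilon$ be a standard
mollifier supported in $B(0,\varepsilon)$. By \eqref{hyp}, $\nabla\g*\mu^t$ is
the limit of $(\rho_\varepsilon*\nabla\g)*\mu^t$ as $\varepsilon\to0$,
uniformly in $(t,x)$. The kernels $\rho_\varepsilon*\nabla\g$ and $\F$ are
bounded and uniformly continuous. Therefore $\nabla\g*\mu^t$ and $v^t$ are
bounded and continuous in $(t,x)$. By Young's inequality,
\[
\|\nabla v^t\|_{L^\infty}\le L:=|\M|\Big(\sup_{t\le T}
\|\nabla^2\g*\mu^t\|_{L^\infty}+\Lambda^{1/q}\|\nabla\F\|_{L^q}\Big).
\]
A weakly continuous family of probability measures that solves the continuity
equation for a bounded field, Lipschitz in $x$ uniformly in $t$, is
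transported by the flow of that field \cite[Proposition 8.1.8]{AGS}. This
applies to $\mu^t$. As $v$ is bounded, the logarithmic moment stays finite
when $s=0$. Thus $(X_N^t,\mu^t)$ is admissible for all $t$, and
$h^t=\g*\mu^t$ is a $C^1$ function whose gradient is continuous in $(t,x)$.

\begin{lem}\label{l:der}
The function $t\mapsto F_N(X_N^t,\mu^t)$ is differentiable, and
\[
\frac d{dt}\frac{F_N}{N^2}=I_{v^t}+\frac2N\sum_{i=1}^Ne_i\cdot
\big(\dot x_i-v^t(x_i)\big),\qquad
e_i:=\frac1N\sum_{j\ne i}\nabla\g(x_i-x_j)-\nabla h^t(x_i).
\]
\end{lem}

\begin{proof}
Fix $t_0$, and let $\Phi^t$ be the flow of $v$ with $\Phi^{t_0}=\mathrm{id}$.
Let $Z_N^t$ be the configuration of the points $z_i^t=\Phi^t(x_i^{t_0})$.
Since $\mu^t$ is the image of $\mu^{t_0}$ under $\Phi^t$,
\[
N^{-2}F_N(Z_N^t,\mu^t)=\iint_{x\ne y}\g\big(\Phi^t(x)-\Phi^t(y)\big)\,
d\nu^{t_0}(x)\,d\nu^{t_0}(y).
\]
The maps $\Phi^t$ are uniformly bi-Lipschitz, so the time derivative of the
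integrand is $O(|x-y|^{-s})$. This is integrable off the diagonal, because
$s<d$ and $\mu^{t_0}$ is bounded. The derivative of the integral at $t_0$ is
therefore $I_{v^{t_0}}$.

Next,
\[
N^{-2}F_N(X_N,\mu^t)=\frac1{N^2}\sum_{i\ne j}\g(x_i-x_j)
-\frac2N\sum_ih^t(x_i)+\int h^t\,d\mu^t
\]
has gradient $\frac2Ne_i$ with respect to $x_i$, and this gradient is
continuous in $(t,X_N)$. Since
$x_i^t-z_i^t=(t-t_0)\big(\dot x_i^{t_0}-v^{t_0}(x_i^{t_0})\big)+o(t-t_0)$,
replacing $Z_N^t$ by $X_N^t$ adds the stated sum to the derivative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th}]
We use \eqref{E} with the constant $\Lambda$ of \eqref{hyp}, so that
$\E-N^{-2}F_N$ does not depend on $t$. By \eqref{ode} and \eqref{pde},
\[
\dot x_i-v^t(x_i)=-\M(e_i+b_i),\qquad b_i:=\F*\nu^t(x_i)-\frac{\F(0)}N .
\]
If $\F=0$, then $b_i=0$ and the sum in Lemma \ref{l:der} is nonpositive.
Otherwise $\kappa>0$, and
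\[
-2e_i\cdot\M(e_i+b_i)\le-2\kappa|e_i|^2+2|\M||e_i||b_i|
\le\frac{|\M|^2}{2\kappa}|b_i|^2 .
\]
Proposition \ref{p:coer} below, applied to the components of
$\F(x_i-\cdot)$, gives
\[
|b_i|^2\le C\|\F\|_{\dot H^a}^2\,\E+C\|\F\|_{C^{0,\alpha}}^2N^{-2\alpha/d}.
\]
Also $|I_{v^t}|\le CL\,\E$ by Proposition \ref{p:comm}. Setting
$\delta_N=N^{-2\alpha/d}\one_{\F\ne0}$, we find in all cases
\[
\frac d{dt}(\E+\delta_N)\le C_2(\E+\delta_N).
\]
So $e^{-C_2t}(\E+\delta_N)$ is nonincreasing. Since
$F_N\le N^2(\E+\delta_N)\le F_N+C_1R_N$, this proves \eqref{main}.

If $N^{-2}F_N\to0$ at time $0$, it follows that the positive quantity $\E$
tends to $0$ at every time $t$, and so does $N^{-2}F_N$. By Proposition
\ref{p:coer}, $\int\phi\,d\nu^t\to0$ for all $\phi\in C_c^\infty$. As
$\mu_N^t$ and $\mu^t$ are probability measures, this is weak convergence.
\end{proof}

\section{Formulation via the heat kernel}\label{s:heat}

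From now on the admissible pair $(X_N,\mu)$ is fixed, and $C$ depends only on
$d$ and $s$. We write $m=\mu_N+\mu=|\nu|$. The measure $\nu$ has total mass
zero, and both $\nu\otimes\nu$ and $m\otimes m$ give mass $1/N$ to the
diagonal. In double integrals, kernels are evaluated at $x-y$.

\subsection{The heat representation of the interaction}
The kernel $p_r(x)=(4\pi r)^{-d/2}e^{-|x|^2/4r}$ satisfies
$p_r*p_{r'}=p_{r+r'}$ and
\begin{equation}\label{gauss}
|x||\nabla p_r|\le Cp_{2r},\qquad |x|\,p_r\le C\sqrt r\,p_{2r},\qquad
p_r\le Cp_{r'}\ \text{ for }r\le r'\le2r .
\end{equation}
We have $r^{a-1}p_r(x)=(4\pi)^{-d/2}r^{-1-s/2}e^{-|x|^2/4r}$. By scaling if
$s>0$, and by Frullani's integral if $s=0$, there is $c=c(d,s)>0$ such that
\begin{equation}\label{rep}
\g(x)=c\int_0^\infty r^{a-1}\big(p_r(x)-\one_{s=0}\,p_r(\omega)\big)\,dr
\qquad(x\ne0),
\end{equation}
where $\omega$ is a unit vector. For $s=0$, $c=\frac12(4\pi)^{d/2}$. Given
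$\tau>0$, define
\[
\f_\tau=c\int_0^\tau r^{a-1}p_r\,dr,\qquad \g_\tau=\g-\f_\tau .
\]
Then $\f_\tau\ge0$ and $\int\f_\tau=c\tau^a/a$. By \eqref{rep}, $\g_\tau$
extends continuously to the origin, with
\begin{gather}
\g_\tau(x)=\g_\tau(0)-c\int_\tau^\infty r^{a-1}\big(p_r(0)-p_r(x)\big)\,dr,
\label{gtau}\\
\g_\tau(0)=\g_1(0)\,\tau^{-s/2}-\tfrac12\log\tau\,\one_{s=0}.\label{gzero}
\end{gather}

\subsection{Splitting of the energy}
Put
\[
A(r)=\iint p_r\,d\nu\,d\nu=\|p_{r/2}*\nu\|_{L^2}^2,
\]
and define the long-range and short-range energies
\[
\cL(\tau)=c\int_\tau^\infty r^{a-1}A(r)\,dr,\qquad
\cS(\tau)=\iint_{x\ne y}\f_\tau\,dm\,dm .
\]
Both are nonnegative.

\begin{lem}\label{l:split}
If $C_0=C_0(d,s)$ is large enough, then for $N^{-2/d}\le\tau\le4N^{-2/d}$,
\[
\cL(\tau)+\cS(\tau)+N^{\frac sd-1}\le\E .
\]
\end{lem}

\begin{proof}
Integrate \eqref{gtau} against $\nu\otimes\nu$. The constants drop out because
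$\nu$ has mass zero, and we get $\iint\g_\tau\,d\nu\,d\nu=\cL(\tau)$. Fubini's
theorem applies because the integrand in \eqref{gtau} is nonnegative and
$\g_\tau$ is $m\otimes m$-integrable: it is bounded if $s>0$, and grows
logarithmically if $s=0$. Removing the diagonal, and expanding
$\nu=\mu_N-\mu$ and $m=\mu_N+\mu$ in the integrals of $\f_\tau$, we obtain
\[
\frac{F_N}{N^2}=\cL(\tau)-\frac{\g_\tau(0)}N+\cS(\tau)
-4\iint\f_\tau\,d\mu_N\,d\mu .
\]
The last integral is at most $\Lambda\int\f_\tau\le C\Lambda N^{s/d-1}$, and
$\g_\tau(0)\le CN^{s/d}+\frac1d\log N\,\one_{s=0}$ by \eqref{gzero}.
\end{proof}

\subsection{Coerciveness of the modulated energy}

\begin{prop}\label{p:coer}
Let $0<\alpha\le1$ and $\phi\in C^{0,\alpha}\cap\dot H^a$. Then
\[
\Big|\int\phi\,d\nu\Big|\le C\|\phi\|_{C^{0,\alpha}}N^{-\alpha/d}
+C\|\phi\|_{\dot H^a}\,\E^{1/2}.
\]
\end{prop}

\begin{proof}
Let $\tau=N^{-2/d}$. The bound
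$|\phi-p_\tau*\phi|\le C\|\phi\|_{C^{0,\alpha}}\tau^{\alpha/2}$ accounts for
the first term. As $r\to\infty$ we have $\int p_r*\phi\,d\nu\to0$, since
$\phi$ is bounded and, by dominated convergence,
\[
\|p_r*\nu\|_{L^1}\le\iint\|p_r(\cdot-x)-p_r(\cdot-y)\|_{L^1}\,
d\mu_N(x)\,d\mu(y)\to0 .
\]
Moreover
$\frac d{dr}\int p_r*\phi\,d\nu=\int(\Delta p_{r/2}*\phi)(p_{r/2}*\nu)\,dx$.
Hence, by the Cauchy--Schwarz inequality,
\[
\Big|\int p_\tau*\phi\,d\nu\Big|
\le\int_\tau^\infty\|\Delta p_{r/2}*\phi\|_{L^2}\,A(r)^{1/2}\,dr
\le C\Big(\int_0^\infty r^{1-a}\|\Delta p_{r/2}*\phi\|_{L^2}^2\,dr\Big)^{1/2}
\cL(\tau)^{1/2}.
\]
The last integral equals $C\|\phi\|_{\dot H^a}^2$, by Plancherel's theorem and
$\int_0^\infty r^{1-a}|\xi|^4e^{-r|\xi|^2}dr=\Gamma(2-a)|\xi|^{2a}$. Finally,
$\cL(\tau)\le\E$ by Lemma \ref{l:split}.
\end{proof}

\section{Proof of Proposition \ref{p:comm}}\label{s:comm}

By homogeneity we assume that $\psi$ is $1$-Lipschitz. We may also assume that
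$\psi$ is bounded: compose it with the projection onto a ball of radius $R$,
and let $R\to\infty$ in $I_\psi$ by dominated convergence.

\subsection{Stress-energy tensor}

\begin{lem}\label{l:stress}
For $\lambda>0$ and $h\in H^2(\R^d)$,
\[
\Big|2\int(\lambda h-\Delta h)\,\psi\cdot\nabla h\Big|
\le(d+2)\int\big(|\nabla h|^2+\lambda h^2\big).
\]
\end{lem}

\begin{proof}
We have $\psi\cdot\nabla h\in H^1$ and $h^2,|\nabla h|^2\in W^{1,1}$, so we
may integrate by parts:
\begin{align*}
2\int(\lambda h-\Delta h)\,\psi\cdot\nabla h
&=\int2\sum_{j,k}\partial_j\psi_k\,\partial_jh\,\partial_kh
+\psi\cdot\nabla\big(|\nabla h|^2+\lambda h^2\big)\\
&=\int2\sum_{j,k}\partial_j\psi_k\,\partial_jh\,\partial_kh
-(\Div\psi)\big(|\nabla h|^2+\lambda h^2\big).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the inequality}
Let $\tau=N^{-2/d}$, and set
\[
B(r)=\iint(\psi(x)-\psi(y))\cdot\nabla p_r(x-y)\,d\nu(x)\,d\nu(y)
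=2\int\psi\cdot(\nabla p_r*\nu)\,d\nu .
\]
The diagonal does not contribute to $B(r)$. Differentiating \eqref{rep} gives
\begin{equation}\label{IB}
I_\psi=c\int_0^\infty r^{a-1}B(r)\,dr .
\end{equation}
Here all integrals converge absolutely, because
$\int_0^\infty r^{a-1}|x||\nabla p_r(x)|\,dr=C|x|^{-s}$.

\medskip
\noindent{\bf Step 1:} {\it the short-range part.}
By the first bound in \eqref{gauss},
$|B(r)|\le C\iint_{x\ne y}p_{2r}\,dm\,dm$. With Lemma \ref{l:split}, this
yields
\begin{equation}\label{short}
\int_0^\tau r^{a-1}|B(r)|\,dr\le C\cS(2\tau)\le C\E .
\end{equation}

\medskip
\noindent{\bf Step 2:} {\it the mollifier commutator.}
Let $u=p_{\tau/2}*\nu$ and $w=p_{\tau/2}*(\psi\nu)-\psi u$. By the second
bound in \eqref{gauss},
\[
|w(z)|=\Big|\int(\psi(x)-\psi(z))\,p_{\tau/2}(z-x)\,d\nu(x)\Big|
\le C\sqrt\tau\,(p_\tau*m)(z),
\]
so that $\|w\|_{L^2}^2\le C\tau\iint p_{2\tau}\,dm\,dm$. The third bound in
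\eqref{gauss}, integrated over $r'\in[2\tau,4\tau]$, gives
$\tau^ap_{2\tau}\le C\f_{4\tau}$. Separating the diagonal and using Lemma
\ref{l:split}, we obtain
\begin{equation}\label{w}
\tau^{a-1}\|w\|_{L^2}^2\le C\cS(4\tau)+C\,\frac{\tau^ap_{2\tau}(0)}N
\le C\big(\cS(4\tau)+N^{\frac sd-1}\big)\le C\E .
\end{equation}

\medskip
\noindent{\bf Step 3:} {\it the long-range part with an exponential weight.}
For $\lambda>0$, let
$h=(\lambda-\Delta)^{-1}u=\int_0^\infty e^{-\lambda r}p_r*u\,dr$. Then
$h\in H^2$, since $u\in L^2$, and
\[
\int_\tau^\infty e^{-\lambda r}p_r*\nu\,dr=e^{-\lambda\tau}\,p_{\tau/2}*h .
\]
Integrate this identity against $\nu$, and its gradient against $2\psi\nu$.
Moving the convolution by $p_{\tau/2}$ onto the measure, we get
\begin{align*}
\int_\tau^\infty e^{-\lambda r}A(r)\,dr
&=e^{-\lambda\tau}\int uh
=e^{-\lambda\tau}\int\big(|\nabla h|^2+\lambda h^2\big),\\
\int_\tau^\infty e^{-\lambda r}B(r)\,dr
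&=2e^{-\lambda\tau}\int(\psi u+w)\cdot\nabla h .
\end{align*}
Since $u=\lambda h-\Delta h$, Lemma \ref{l:stress} bounds the term containing
$\psi u$. For the other we use $2|w\cdot\nabla h|\le|w|^2+|\nabla h|^2$. Thus
\begin{equation}\label{laplace}
\Big|\int_\tau^\infty e^{-\lambda r}B(r)\,dr\Big|
\le(d+3)\int_\tau^\infty e^{-\lambda r}A(r)\,dr
+e^{-\lambda\tau}\|w\|_{L^2}^2 .
\end{equation}

\medskip
\noindent{\bf Step 4:} {\it superposition.}
If $a=1$, let $\lambda\to0$ in \eqref{laplace}. If $a<1$, integrate
\eqref{laplace} against $\lambda^{-a}\,d\lambda/\Gamma(1-a)$ on $(0,\infty)$,
which turns $e^{-\lambda r}$ into $r^{a-1}$ and $e^{-\lambda\tau}$ into
$\tau^{a-1}$. Both operations are justified by the absolute convergence of
\eqref{IB}. In either case,
\[
\Big|\int_\tau^\infty r^{a-1}B(r)\,dr\Big|
\le C\cL(\tau)+\tau^{a-1}\|w\|_{L^2}^2\le C\E,
\]
by Lemma \ref{l:split} and \eqref{w}. Together with \eqref{IB} and
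\eqref{short}, this proves Proposition \ref{p:comm}, and with it Theorem
\ref{th}.\qed

\end{document}
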